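\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\begin{center}
{\Large\bf Growth and rationality of vertex operator algebras\\[2pt] without unitarity or finite strong generation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every rational vertex operator algebra is shown to have at most exponential growth. If the Virasoro element of a vertex operator algebra of CFT type is a sum of vectors from strongly rational subalgebras with positive conformal weights, then every irreducible ordinary module satisfies Cardy's formula, with an exponentially small error. A criterion for strong rationality follows. Unitarity, $C_2$-cofiniteness and finite strong generation are not assumed.
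\end{abstract}

\section{Introduction}

Dong, Jiang and Lin \cite{DJL} proved that $V_L^+$ is rational for every positive definite even lattice $L$. Their motivation was the conjecture that $V^G$ is rational whenever $V$ is rational and $G$ is a finite automorphism group. For strongly rational $V$ this is now a theorem, by the work of Carnahan and Miyamoto \cite{CM}, McRae \cite{Mc} and Riesen \cite{R}.

To pass from strongly rational to rational vertex operator algebras one needs Zhu's conjecture \cite{Z} that rationality implies $C_2$-cofiniteness. For simple algebras of CFT type it has been proved under finite strong generation by Dong, Gao, Ren and Zhu \cite{DGRZ}, and under unitarity by Dong, Ren, Xu and Zhu \cite{DRXZ}. Both proofs rest on estimates for the growth of $\dim V_n$. In the first case these start from a count of monomials, and in the second from a positive definite form. Some input is needed, since there are simple vertex operator algebras with no finite thermal trace \cite{G}.

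This paper gives growth estimates that use neither hypothesis. The first holds for all rational vertex operator algebras.

\medskip
\noindent{\bf Theorem A.} {\it If $V$ is rational, then $\dim V_n\le C^n$ for some $C$ and all $n\ge1$. In particular, the character of $V$ has positive radius of convergence.}
\medskip

The second is exact. Call a strongly rational vertex operator algebra \emph{positive} if its irreducible modules other than itself have positive conformal weights. Call $V$ \emph{positively spanned} if its Virasoro element is a sum of weight two vectors, each lying in a positive semi-conformal subalgebra. These subalgebras need not commute with one another.

\medskip
\noindent{\bf Theorem B.} {\it Let $V\ne\C\1$ be a positively spanned vertex operator algebra of CFT type with central charge $c$. Then $V$ is finitely generated, $c$ is a positive real number, and the conformal weights of the irreducible ordinary modules form a bounded set of real numbers. For each such module $M$ the trace of $e^{-tL(0)}$ converges for all $t>0$, and there are $\kappa_M,\epsilon>0$ such that
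$$\tr_M e^{-tL(0)}=\kappa_M\exp\Big(\frac{\pi^2c}{6t}-\frac{ct}{24}\Big)\big(1+O(e^{-\epsilon/t})\big)\qquad(t\downarrow0).$$}

\noindent{\bf Theorem C.} {\it Let $V$ be as in Theorem B. Assume that $V$ is simple and has a positive semi-conformal subalgebra of central charge greater than $c-1$. Then $V$ is strongly rational and positive.}
\medskip

These results fall short of Zhu's conjecture, which is not settled here. We also do not know whether the assumption on central charges in Theorem C can be removed.

The closest earlier results are the following. Dong and Zhang \cite{DZ} deduced finite generation from the algebraicity of $[\omega]$ in Zhu's algebra, and Theorem A is a quantitative form of their theorem. For unitary $V$ the much stronger bound $\dim V_n\le 2^{C\sqrt n}$ is in \cite[Proposition 5]{DRXZ}. Dong, Jiao and Xu \cite{DJX2} use a decomposition of the Virasoro element along regular unitary subalgebras as a criterion for strong rationality of unitary vertex operator algebras. The hypothesis of Theorem B is modelled on theirs. Traces of zero modes of Virasoro vectors were used by Matsuo \cite{Ma} and H\"ohn \cite{Ho} in the study of Griess algebras and conformal designs.

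The proof of Theorems B and C has three steps. First, we take the trace of the decomposition of $L(0)$. Each summand is computed by decomposing the module under its own subalgebra, and the unknown multiplicities enter only as nonnegative weights. This gives convergence without any norm estimate. Second, modular invariance of the subalgebras shows that the logarithmic derivative of the character is asymptotically independent of these weights. Last, the resulting growth rate forces the commutant of a large subalgebra to contain a Virasoro minimal model.

Section 2 fixes notation and recalls the results we use. Theorem A is proved in Section 3. Section 4 treats convergence and finite generation, and Section 5 completes the proof of Theorem B. Theorem C is proved in Section 6.

\section{Preliminaries}

We work over $\C$ and use the definitions of weak, admissible and ordinary modules in \cite{DLM2}. A vertex operator algebra $(V,Y,\1,\omega)$ is \emph{rational} if every admissible module is completely reducible. It is of \emph{CFT type} if $V=\bigoplus_{n\ge0}V_n$ and $V_0=\C\1$. It is \emph{strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type.

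By a \emph{module of lowest weight $h$} we mean an ordinary module
$$M=\bigoplus_{n\ge0}M_{h+n},\qquad M_h\ne0.$$
Every irreducible ordinary module has this form. We write $d_M(n)=\dim M_{h+n}$.

For homogeneous $a\in V$ put $o_n(a)=a_{\wt a-1-n}$, and extend $o_n$ linearly. The operator $o_n(a)$ raises weights by $n$. We write $o=o_0$. Zhu's products are
$$a*b=\Res_z\frac{(1+z)^{\wt a}}{z}Y(a,z)b,\qquad a\circ b=\Res_z\frac{(1+z)^{\wt a}}{z^2}Y(a,z)b.$$
Zhu's algebra is $A(V)=V/O(V)$, where $O(V)$ is spanned by the vectors $a\circ b$. The class $[\omega]$ is central, and the irreducible $A(V)$-modules are the top levels of the irreducible admissible modules \cite{Z}. If $V$ is rational, then $A(V)$ is finite dimensional \cite[Theorem 8.1]{DLM2}.

\begin{definition}{\rm
A \emph{semi-conformal subalgebra} of $V$ is a graded vertex subalgebra $U$ together with a vector $e\in U_2$ such that $(U,e)$ is a vertex operator algebra with the inherited grading, and
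$$u_n(\omega-e)=0\qquad(u\in U,\ n\ge0).$$}
\end{definition}

We write $L^e(n)=e_{n+1}$ and denote the central charge of $e$ by $c_U$. On every $V$-module the operators $L(n)-L^e(n)$ commute with the modes of $U$. We have $L(n)=L^e(n)$ on $U$ for $n\ge-1$. The vector $\omega-e$ is zero or a Virasoro vector of central charge $c-c_U$. If $V$ is of CFT type and $V_1=0$, every Virasoro vector in $V_2$ generates a semi-conformal subalgebra \cite[Section 5]{FZ}.

Let $U$ be rational, $C_2$-cofinite and of CFT type, with irreducible modules $N^0=U,N^1,\dots,N^p$ and conformal weights $h_0=0,h_1,\dots,h_p$. For $v\in U$ put
$$Z_j(v,\tau)=\tr_{N^j}o(v)q^{L^e(0)-c_U/24},\qquad q=e^{2\pi i\tau}.$$

\begin{theorem}\label{known}
With this notation the following hold.

(1) Every weak $U$-module is a direct sum of copies of the $N^j$ {\rm\cite{ABD}}.

(2) The numbers $c_U$ and $h_j$ are rational, and each $Z_j(v,\tau)$ converges absolutely for $|q|<1$. There is a matrix $S$ such that
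$$Z_j(v,-1/\tau)=\tau^k\sum_{l}S_{jl}Z_l(v,\tau)$$
for every primary vector $v$ of weight $k$ {\rm\cite{Z,DLM3}}.

(3) If $U$ is positive, then $S_{j0}>0$ for all $j$ {\rm\cite{H,DJX1}}. If also $U\neq\C\1$, then $c_U>0$ {\rm\cite{DM}}.
\end{theorem}

\section{Growth of rational vertex operator algebras}

In this section $V$ is an arbitrary vertex operator algebra. The following identities go back to \cite{Z}; see also \cite[Lemma 4.1]{DRXZ}.

\begin{lem}\label{zero}
For $a,b\in V$ we have, on every ordinary module,
\begin{align*}
o(a*b)&=o(a)o(b)+\sum_{n\ge1}\big(o_n(a)o_{-n}(b)+o_n(b)o_{-n}(a)\big),\\
o(a\circ b)&=\sum_{n\ge1}n\big(o_n(a)o_{-n}(b)-o_n(b)o_{-n}(a)\big).
\end{align*}
\end{lem}

\begin{proof}
We may assume that $a$ and $b$ are homogeneous. In the Jacobi identity
$$\sum_{i\ge0}\binom mi(a_{r+i}b)_{m+l-i}=\sum_{j\ge0}(-1)^j\binom rj\big(a_{m+r-j}b_{l+j}-(-1)^rb_{l+r-j}a_{m+j}\big)$$
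take $m=\wt a$, $r=-k$ and $l=\wt b+k-2$. The left side is $o(a*b)$ for $k=1$ and $o(a\circ b)$ for $k=2$. The right side is
$$\sum_{j\ge0}\binom{k+j-1}{j}\big(o_{k+j-1}(a)o_{1-k-j}(b)-(-1)^ko_{j+1}(b)o_{-j-1}(a)\big).$$
Setting $k=1,2$ gives the two formulas.
\end{proof}

\begin{theorem}\label{exp}
Assume that $[\omega]$ is algebraic in $A(V)$. There is an integer $N$, depending only on $V$, such that $d_M(n)=O((N+1)^n)$ for every module $M$ of lowest weight $h$. In particular, Theorem A holds.
\end{theorem}

\begin{proof}
Put $\omega^{(0)}=\1$ and $\omega^{(k)}=\omega*\omega^{(k-1)}$. There are a nonzero pol\-y\-no\-mi\-al $P(x)=\sum_{k=0}^s p_kx^k$ and finitely many homogeneous vectors $a^i,b^i$ such that
\begin{equation}\label{rel}
\sum_{k=0}^sp_k\,\omega^{(k)}=\sum_ia^i\circ b^i.
\end{equation}
Let $X$ be the span of $\omega$, the vectors $a^i,b^i$, and the homogeneous components of the $\omega^{(k)}$ for $k\le s$. Put $N=\dim X$ and
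$$M^+=\sum_{x\in X}\ \sum_{n\ge1}o_n(x)M.$$
This is a graded subspace of $M$, so it is stable under $L(0)$.

By the first formula of Lemma \ref{zero}, the operator $o(\omega^{(k)})-L(0)o(\omega^{(k-1)})$ maps $M$ into $M^+$ for $1\le k\le s$. By induction the same is true of $o(\omega^{(k)})-L(0)^k$. By the second formula, it is also true of each $o(a^i\circ b^i)$. Hence (\ref{rel}) gives $P(L(0))M\subset M^+$.

For large $n$ we have $P(h+n)\ne0$, so that $M_{h+n}\subset M^+$. Therefore
$$d_M(n)\le N\sum_{k<n}d_M(k).$$
Thus the partial sums of $d_M$ eventually grow by a factor of at most $N+1$ at each step. If $V$ is rational, then $[\omega]$ is algebraic because $A(V)$ is finite dimensional, and we may take $M=V$.
\end{proof}

\begin{corollary}
If the character of $V$ has radius of convergence zero, then for all but countably many $\lambda\in\C$ there is an irreducible admissible $V$-module on whose top level $L(0)$ acts as $\lambda$.
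\end{corollary}

\begin{proof}
By Theorem \ref{exp}, $[\omega]$ is not algebraic. Hence the inverses $([\omega]-\lambda)^{-1}$ that exist are linearly independent. Since $A(V)$ has countable dimension, they exist for only countably many $\lambda$. For any other $\lambda$ the central element $[\omega]-\lambda$ generates a proper ideal. An irreducible module for the quotient gives the required $V$-module.
\end{proof}

\section{Convergence of characters}

From now on $V$ is of CFT type. In this section we assume that
\begin{equation}\label{span}
\omega=u^1+\cdots+u^r,\qquad u^i\in U^i_2,
\end{equation}
where each $(U^i,e^i)$ is a rational and $C_2$-cofinite semi-conformal subalgebra. Positivity is not yet needed.

\begin{example}{\rm
(1) Let $\beta_1,\dots,\beta_d$ be pairwise orthogonal nonzero vectors in a positive definite even lattice $L$ of rank $d$. Then $V_L^+$ satisfies (\ref{span}) with $U^i=V_{\Z\beta_i}^+$. These are the subalgebras used in \cite{DJL}. In this case they commute.

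(2) Suppose that $V_1=0$ and that $\omega$ is a complex linear combination of Ising vectors, that is, of Virasoro vectors generating $L(\frac12,0)$. Then $V$ is positively spanned. Here the subalgebras do not commute in general.}
\end{example}

Denote the irreducible $U^i$-modules by $N^{ij}=\bigoplus_{k\ge0}N^{ij}(k)$, and their conformal weights by $h_{ij}$. Put
$$a_{ij}(k)=\dim N^{ij}(k),\qquad \sigma_{ij}(k)=\tr_{N^{ij}(k)}o(u^i).$$

\begin{lem}\label{trace}
Let $M$ be a $V$-module of lowest weight $h$. There are integers $b_{ij}(n)$ with $0\le b_{ij}(n)\le d_M(n)$ such that, for all $n\geq0$,
\begin{align}
d_M(n)&=\sum_j\sum_{k=0}^na_{ij}(k)\,b_{ij}(n-k)\qquad(1\le i\le r),\label{dim}\\
(h+n)\,d_M(n)&=\sum_{i,j}\sum_{k=0}^n\sigma_{ij}(k)\,b_{ij}(n-k).\label{tr}
\end{align}
\end{lem}

\begin{proof}
Fix $i$. By Theorem \ref{known} (1),
$$M\cong\bigoplus_jN^{ij}\otimes H^{ij},\qquad H^{ij}=\Hom_{U^i}(N^{ij},M).$$
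The operators $L(0)$ and $L^{e^i}(0)$ are semisimple on $M$ and commute. Their difference commutes with $U^i$, so it acts on each summand through a semisimple operator on $H^{ij}$.

Let $H^{ij}(n)$ be the eigenspace of this operator with eigenvalue $h-h_{ij}+n$. Then $N^{ij}(k)\otimes H^{ij}(n)$ has weight $h+k+n$. Since all weights of $M$ lie in $h+\Z_{\ge0}$, the space $H^{ij}$ is the direct sum of the $H^{ij}(n)$ with $n\ge0$. Put $b_{ij}(n)=\dim H^{ij}(n)$. This gives (\ref{dim}), and $b_{ij}(n)\le d_M(n)$ because $a_{ij}(0)\ge1$.

The operator $o(u^i)$ acts on the first tensor factor. So
$$\tr_{M_{h+n}}o(u^i)=\sum_j\sum_{k=0}^n\sigma_{ij}(k)\,b_{ij}(n-k).$$
Summing over $i$ and using $L(0)=\sum_io(u^i)$ gives (\ref{tr}).
\end{proof}

\begin{proposition}\label{conv}
For every module $M$ of lowest weight $h$, the series
$$G_M(t)=\sum_{n\ge0}d_M(n)e^{-nt}$$
converges for all $t>0$.
\end{proposition}

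\begin{proof}
Fix $t>0$. By Theorem \ref{known} (2) the number
$$K=\sum_{i,j}\sum_{k\ge0}|\sigma_{ij}(k)|e^{-kt}$$
is finite. Put $x_n=d_M(n)e^{-nt}$. By Lemma \ref{trace},
$$|h+n|\,x_n\le K\max_{m\le n}x_m.$$
The maximum is positive since $x_0\geq1$. Once $|h+n|>K$, it cannot be attained at $m=n$. So the sequence $x_n$ is bounded. As this holds for every $t>0$, the series converges for every $t>0$.
\end{proof}

Set
$$B=\sum_{i=1}^r\max_j\frac{|\sigma_{ij}(0)|}{a_{ij}(0)}.$$

\begin{proposition}\label{bound}
Every module of lowest weight $h$ has finite length and satisfies $|h|\le B$. Moreover, $V$ is generated by $U^1,\dots,U^r$ and $\bigoplus_{n\le B}V_n$, and hence is finitely generated.
\end{proposition}

\begin{proof}
Taking $n=0$ in (\ref{dim}) and (\ref{tr}) gives $|h|\,d_M(0)\le B\,d_M(0)$. The same bound applies to the lowest weight of any nonzero subquotient of $M$. So the length of $M$ is at most $\sum_{|\lambda|\le B}\dim M_\lambda$.

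Let $W$ be the subalgebra generated by the $U^i$. It contains $\omega$ and satisfies (\ref{span}) with the same data. Let $V'$ be the $W$-submodule of $V$ generated by $\bigoplus_{n\le B}V_n$. If $V/V'$ were nonzero, it would be a $W$-module of lowest weight greater than $B$. So $V'=V$. Finally, each $U^i$ is finitely generated, by \cite{DZ} or by $C_2$-cofiniteness.
\end{proof}

\section{Cardy's formula}

We first compute the relevant one-point functions of a positive vertex operator algebra. Let $(U,e)$ be positive, with notation as in Theorem \ref{known}. For $u\in U_2$ define $\gamma(u)\in\C$ by
$$L^e(2)u=\tfrac12\gamma(u)\1.$$
Put
$$\chi_j(t)=\tr_{N^j}e^{-tL^e(0)},\qquad T_j(u,t)=\tr_{N^j}o(u)e^{-tL^e(0)}.$$

\begin{lem}\label{one}
There is $\epsilon>0$ such that, for all $j$ and all $u\in U_2$, as $t\downarrow0$,
\begin{align}
\chi_j(t)&=S_{j0}\exp\Big(\frac{\pi^2c_U}{6t}-\frac{c_Ut}{24}\Big)\big(1+O(e^{-\epsilon/t})\big),\label{chi}\\
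\frac{T_j(u,t)}{\chi_j(t)}&=\gamma(u)\Big(\frac{\pi^2}{6t^2}+\frac1{24}\Big)+O(e^{-\epsilon/t}).\label{ratio}
\end{align}
\end{lem}

\begin{proof}
We may assume that $U\ne\C\1$, so that $c_U>0$. Take $\tau=2\pi i/t$. Then $-1/\tau=it/2\pi$ and $q=e^{-4\pi^2/t}$. Let $\delta>0$ be the least of $1,h_1,\dots,h_p$. By Theorem \ref{known},
$$\chi_j(t)=e^{-c_Ut/24}\sum_lS_{jl}Z_l(\1,\tau)=S_{j0}\exp\Big(\frac{\pi^2c_U}{6t}-\frac{c_Ut}{24}\Big)(1+g_j),$$
where $g_j$ is a convergent series in rational powers $q^\alpha$ with $\alpha\ge\delta$. This proves (\ref{chi}) for any $0<\epsilon<4\pi^2\delta$.

The derivative of $g_j$ with respect to $t$ is $O(t^{-2}q^\delta)$. Since $T_j(e,t)=-\chi_j'(t)$ and $\gamma(e)=c_U$, we obtain (\ref{ratio}) for $u=e$.

Next let $v$ be primary of weight $k\in\{1,2\}$. Since $o(v)\1=0$, every $Z_l(v,\tau)$ is $O(q^{\delta-c_U/24})$. The transformation law and (\ref{chi}) give
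\begin{equation}\label{prim}
T_j(v,t)/\chi_j(t)=O(t^{-k}q^\delta).
\end{equation}

As $U$ is self-dual, $L^e(1)U_1=0$ \cite{L}. So all vectors of weight one are primary. For $u\in U_2$ put
$$v=\tfrac12L^e(1)u,\qquad w=u-L^e(-1)v-\frac{\gamma(u)}{c_U}\,e.$$
We have $L^e(1)L^e(-1)v=2v$ and $L^e(2)L^e(-1)v=0$. Hence $w$ is primary of weight two. Since $o(L^e(-1)v)=-o(v)$, formula (\ref{ratio}) follows from the case $u=e$ and from (\ref{prim}) for $v$ and $w$.
\end{proof}

\begin{theorem}\label{cardy}
Let $V\ne\C\1$ be positively spanned, and let $M$ be a module of lowest weight $h$. Then $c>0$, $h$ is real, and there are $\kappa_M,\epsilon>0$ such that
$$\tr_Me^{-tL(0)}=\kappa_M\exp\Big(\frac{\pi^2c}{6t}-\frac{ct}{24}\Big)\big(1+O(e^{-\epsilon/t})\big)\qquad(t\downarrow0).$$
\end{theorem}

\begin{proof}
Write $\omega$ as in (\ref{span}), with each $U^i$ positive. Let $\chi_{ij}$ and $T_{ij}$ be the functions of Lemma \ref{one} for $N^{ij}$ and $u^i$. By Proposition \ref{conv} we can define
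$$p_{ij}(t)=\frac1{G_M(t)}\Big(\sum_ka_{ij}(k)e^{-kt}\Big)\Big(\sum_nb_{ij}(n)e^{-nt}\Big).$$
These numbers are nonnegative, and $\sum_jp_{ij}(t)=1$ for every $i$ by (\ref{dim}).

Multiply (\ref{tr}) by $e^{-nt}$ and sum over $n$. All the series converge absolutely, and we get
$$h-\frac{G_M'(t)}{G_M(t)}=\sum_{i=1}^r\sum_jp_{ij}(t)\,\frac{T_{ij}(t)}{\chi_{ij}(t)}.$$
The main term in (\ref{ratio}) does not depend on $j$. Also $L(2)u^i=L^{e^i}(2)u^i$, so applying $L(2)$ to (\ref{span}) gives $\sum_i\gamma(u^i)=c$. Therefore
\begin{equation}\label{ode}
h-\frac{G_M'(t)}{G_M(t)}=c\Big(\frac{\pi^2}{6t^2}+\frac1{24}\Big)+O(e^{-\epsilon/t}).
\end{equation}

The function $G_M'/G_M$ is real. Taking imaginary parts in (\ref{ode}) and letting $t\downarrow0$ shows first that $c$ is real, and then that $h$ is real. The error term in (\ref{ode}) is integrable at $0$, and its integral over $(0,t)$ is $O(e^{-\epsilon/t})$. Integrating (\ref{ode}) and using $\tr_Me^{-tL(0)}=e^{-ht}G_M(t)$ gives the asymptotic formula.

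If $c\le0$, then $G_V(t)$ stays bounded as $t\downarrow0$, so $V$ is finite dimensional. But $\omega\ne0$ since $V\ne\C\1$, and $L(1)^kL(-1)^k\omega$ is a nonzero multiple of $\omega$ for every $k$. Thus $V$ has nonzero vectors of arbitrarily large weight, a contradiction.
\end{proof}

Theorem B follows from Propositions \ref{conv} and \ref{bound} and Theorem \ref{cardy}. In particular, the quantum dimensions defined in \cite{DJX1} exist, although no modular invariance is known for $V$.

\begin{corollary}
If $V\neq\C\1$ is positively spanned, then for every irreducible ordinary module $M$ the limit
$$\lim_{t\downarrow0}\frac{\tr_Me^{-tL(0)}}{\tr_Ve^{-tL(0)}}=\frac{\kappa_M}{\kappa_V}$$
exists and is a positive real number.
\end{corollary}

\section{Rationality}

We use the following facts about the Virasoro algebra \cite{FF,W}. The universal Virasoro vertex operator algebra of central charge $c'$ is simple unless
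$$c'=c_{p,q}=1-\frac{6(p-q)^2}{pq}$$
for coprime integers $p,q\ge2$. In that case its only proper nonzero quotient is $L(c_{p,q},0)$, which is strongly rational and satisfies
\begin{equation}\label{min}
\lim_{t\downarrow0}\,t\log\tr_{L(c_{p,q},0)}e^{-tL(0)}=\frac{\pi^2}6\Big(1-\frac6{pq}\Big).
\end{equation}
It is positive when $|p-q|=1$. For the universal algebra, whose character is $\prod_{n\ge2}(1-e^{-nt})^{-1}$, the corresponding limit is $\pi^2/6$.

\begin{lem}\label{coset}
Let $V\ne\C\1$ be positively spanned, and let $(R,e)$ be a positive semi-conformal subalgebra with $c_R>c-1$. Then either $e=\omega$, or $\omega-e$ generates $L(c_{p,p+1},0)$ for some $p\ge3$.
\end{lem}

\begin{proof}
Suppose that $f=\omega-e$ is nonzero. Let $F$ be the subalgebra it generates. This is a quotient of the universal Virasoro algebra of central charge $c'=c-c_R<1$.

The vectors of $F$ are annihilated by the nonnegative modes of $R$. So $F$ embeds in the multiplicity space $\Hom_R(R,V)$, and $R\otimes F$ embeds in $V$. Hence
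$$\big(\tr_Re^{-tL(0)}\big)\big(\tr_Fe^{-tL(0)}\big)\le\tr_Ve^{-tL(0)}.$$
By (\ref{chi}) and Theorem \ref{cardy},
$$\limsup_{t\downarrow0}\,t\log\tr_Fe^{-tL(0)}\le\frac{\pi^2c'}6<\frac{\pi^2}6.$$
Thus $F$ is not the universal algebra, and $F=L(c_{p,q},0)$ for some $p,q$. By (\ref{min}) we have $1-6/pq\le c_{p,q}$, which forces $|p-q|=1$. The case $\{p,q\}=\{2,3\}$ is excluded because $f\ne0$.
\end{proof}

We can now prove Theorem C.

\begin{theorem}\label{rat}
Let $V\ne\C\1$ be a simple, positively spanned vertex operator algebra of CFT type. If $V$ has a positive semi-conformal subalgebra $R$ with $c_R>c-1$, then $V$ is strongly rational and positive.
\end{theorem}

\begin{proof}
By Lemma \ref{coset}, $V$ has a subalgebra $W$ with Virasoro element $\omega$ which is either $R$ or $R\otimes L(c_{p,p+1},0)$. In both cases $W$ is strongly rational and positive. A conformal extension of a $C_2$-cofinite vertex operator algebra of CFT type is $C_2$-cofinite \cite{ABD}. A simple conformal extension of CFT type of a positive vertex operator algebra is rational \cite[Theorem 3.5]{HKL}. So $V$ is $C_2$-cofinite and rational.

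Write $V=W\oplus W'$ as a $W$-module. Then $L(1)W_1=0$ because $W$ is self-dual, and $L(1)W'_1\subset W'_0=0$. Hence $L(1)V_1=0$, and $V$ is self-dual \cite{L}.

Finally, an irreducible $V$-module $M$ is a direct sum of irreducible $W$-modules, so its conformal weight is nonnegative. If this weight is zero, then $M$ contains a copy of $W$, and hence a nonzero vector annihilated by $L(-1)$. Such a vector generates a copy of $V$ \cite{L}. Thus $M\cong V$, and $V$ is positive.
\end{proof}

Since the conclusion includes positivity, the theorem can be applied repeatedly.

\begin{corollary}
Let $\C\1=V^0\subset V^1\subset\cdots\subset V^k$ be simple vertex operator algebras of CFT type, each a semi-conformal subalgebra of the next. Suppose that for $1\le j\le k$ the algebra $V^j$ is positively spanned and
$$c_{V^j}-c_{V^{j-1}}<1.$$
Then $V^k$ is strongly rational and positive.
\end{corollary}

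\end{document}
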